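\documentclass[journal,11pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title{The Price of a Small Field in $t$-Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a large field, star product schemes for private information retrieval (PIR) from $n$ servers, any $t$ of which may collude, have rate $1-R-(t-1)/n$, where $R$ is the rate of the storage code. This paper determines how far below $1-R$ such schemes must fall when the storage code is linear over a fixed small field. If the storage and retrieval codes are binary and the latter has dual distance at least three, the least possible loss is $(2\varphi(\Phi^{-1}(R))+o(1))/\sqrt{\log_2 n}$, where $\varphi$ and $\Phi$ are the normal density and distribution function. It is attained by Reed--Muller codes. If the retrieval code may be defined over an extension field, which keeps all computations of the servers in the base field, the least possible loss is $\Theta(1/\log n)$ for every fixed $t\geq 2$. The schemes that attain this order have rate $(1-\eta)(1-R)-o(1)$ against $n^{\eta}$ colluding servers, and a variant comes arbitrarily close to $(1-R)/2$ against a linear number of them. The converse bounds rest on analogues, for star products of codes, of the inequalities of Harper and of Pl\"unnecke and Ruzsa.
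\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced in \cite{chor}, lets a user download a file from a group of servers while hiding which file is wanted. Its efficiency is measured by the \emph{PIR rate}, the size of the file divided by the size of the download. When the files are stored on $n$ servers by a maximum distance separable (MDS) code of rate $R$ and the servers do not communicate, the best PIR rate tends to $1-R$ as the number of files grows \cite{BU}.

The star product scheme of \cite{FGHK} also protects against any $t$ colluding servers. It pairs the storage code $C$ with a retrieval code $D$, and with generalized Reed--Solomon (GRS) codes it has rate $1-R-(t-1)/n$. This is known to be optimal within broad classes of linear schemes \cite{HFLH}. However, GRS codes need a field with about $n$ elements.

Freij-Hollanti, Gnilke, Hollanti, Horlemann-Trautmann, Karpuk and Kubjas \cite{trans} extended the scheme to transitive codes and applied it to binary Reed--Muller (RM) codes. They asked what can be achieved when the field size is limited. To quantify this, we define the \emph{gap} of a scheme with PIR rate $\rho$ as
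\[
\Delta=1-R-\rho .
\]
Fix $0<R<1$. For constant $t\geq 2$, the gap is of order $1/n$ for GRS codes and of order $1/\sqrt{\log n}$ for the RM schemes. The rate of the RM schemes tends to zero as soon as $\log t$ grows faster than $\sqrt{\log n}$. It was not known how much of this difference is forced by the field.

\subsection{Contributions and Related Work}

We answer this question for star product schemes and constant $t$, and we greatly extend the range of $t$ that binary storage codes can handle. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $I(p)=\varphi(\Phi^{-1}(p))$. The main results are the following.

\begin{itemize}
\item Every star product scheme with a $q$-ary storage code and $t\geq 2$ has
\[
\Delta\geq \frac{R\ln(1/R)}{1+(q-1)\lceil\log_q n\rceil},
\]
even if the retrieval code is defined over an arbitrary extension field (Theorem~\ref{thm:price}).
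\item If $C$ and $D$ are both binary and $d_{D^\perp}\geq3$, then $\Delta\geq(2I(R)-o(1))/\sqrt{\log_2 n}$. The RM schemes of \cite{trans} meet this bound, including the constant, for $t=2,3$ (Theorem~\ref{thm:RM}). No choice of two binary codes does asymptotically better.
\item A retrieval code over an extension field does better. We give explicit schemes with $\Delta=O(\log t/\log n)$. For fixed $q$, $R$ and $t\geq2$, the optimal gap is therefore $\Theta(1/\log n)$ (Corollary~\ref{cor:RS}).
\item Over every field, including $\F_2$, the rate $1-R$ is approached for all $t=n^{o(1)}$, and the rate $(1-\eta)(1-R)$ for $t=n^\eta$ with $0<\eta<1$. Rates arbitrarily close to $(1-R)/2$ are achievable with $t=\Omega(n)$ (Corollaries~\ref{cor:RS} and~\ref{cor:AG}).
\end{itemize}

The converse bounds hold for all storage codes, but only for the schemes of Definition~\ref{def:scheme}. We do not claim them for arbitrary PIR protocols. As in \cite{trans}, a server holds one symbol of the base field from each codeword. This restriction matters, since a GRS code over $\F_{2^h}$ can always be regarded as a binary array code.

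Since \cite{trans}, star product schemes over small fields have been built from cyclic codes \cite{BMR,ChenXu}, Berman codes \cite{KAK} and algebraic geometry codes \cite{Chen}. The last of these tolerate linear collusion, but they lose a term of order $1/(\sqrt q-1)$ and so need a fairly large $q$. Random codes tend to have star products of maximal dimension \cite{DFHJR}, which makes them unsuitable. To our knowledge, the only earlier general lower bound on the gap is the Singleton-type bound $\Delta\geq(t-1)/n$ of \cite{Chen}, which does not depend on the field.

Several of our tools come from elsewhere. Lemma~\ref{lem:PR} is Ruzsa's inequality for different summands \cite{Ruzsa}, transferred to codes by the method of Petridis \cite{Petridis} and the tensor power trick. Related linear analogues appear in \cite{Lecouvey}. Lemma~\ref{lem:iso} is an asymptotic form of Harper's inequality for Hamming graphs \cite{Harper66,Harper99}, which we prove by an induction in the style of Bobkov \cite{Bobkov}. The use of Frobenius twists to control star products of concatenated codes is due to Randriambololona \cite{Randriam}.

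\subsection{Paper Organization}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:general} proves the bound that holds over all extension fields. Section~\ref{sec:RM} proves an isoperimetric inequality for binary star products and deduces the optimality of RM codes. Section~\ref{sec:constr} contains the constructions, and Section~\ref{sec:concl} lists what remains open.

\subsection{Star Product Retrieval over an Extension Field}\label{sec:model}

Let $\F=\F_q$, let $\K=\F_{q^h}$, and let $\bar\F$ be an algebraic closure of $\F$ containing $\K$. We write $x\star y$ for the coordinatewise product of two vectors. For codes $X$ and $Y$, the \emph{star product} $X\star Y$ is the span of all such products, taken over the larger of the two fields. The $\bar\F$-span of $X$ is denoted by $\bar X$, its restriction to $S\subseteq[n]=\{1,\dots,n\}$ by $X|_S$, and its dual distance by $d_{X^\perp}$.

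The storage code is a linear $[n,k]$ code $C\subseteq\F^n$ of rate $R=k/n$. There are at least two files. File $i$ consists of $b$ rows in $\F^k$, which are encoded as words $c^{i,1},\dots,c^{i,b}\in C$. Server $j$ stores the $j$th coordinate of each of these words.

Let $D\subseteq\K^n$ be a $\K$-linear code, and let $E=(e^{\gamma,\beta})$, with $\gamma\in[s]$ and $\beta\in[b]$, be a family of vectors in $\K^n$. To download file $w$, the user runs $s$ iterations. In iteration $\gamma$, the user draws independent uniform words $d^{i,\beta}\in D$ and adds $e^{\gamma,\beta}$ to $d^{w,\beta}$ for each $\beta$. Server $j$ receives the $j$th coordinates of the resulting vectors and returns their inner product with its stored symbols. The vector of responses lies in
\[
C\star D+\sum_{\beta} e^{\gamma,\beta}\star c^{w,\beta}.
\]

\begin{definition}\label{def:scheme}
The pair $(D,E)$ is a \emph{$t$-private scheme over $\K$} for $C$ if the following two conditions hold.
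\begin{itemize}
\item[(R)] The $\F$-linear map
\[
\Psi:C^b\to(\K^n/C\star D)^s,\qquad (c^\beta)_\beta\mapsto\Big(\sum_\beta e^{\gamma,\beta}\star c^\beta\Big)_\gamma
\]
is injective.
\item[(P)] We have $e^{\gamma,\beta}|_T\in D|_T$ for all $\gamma$, $\beta$ and all $T\subseteq[n]$ with $|T|\leq t$.
\end{itemize}
Its PIR rate is $\rho=bk/(nsh)$.
\end{definition}

Condition (R) makes the file recoverable. Condition (P) says exactly that the queries seen by any $t$ servers have a distribution that does not depend on $w$. It is automatic if $d_{D^\perp}>t$.

For $h=1$ these are the $(D,E)$-retrieval schemes of \cite{trans}. For $h>1$ the stored symbols still lie in $\F$, so a response consists of $h$ inner products over $\F$, all of which are counted in the rate. When $q=2$, the servers thus compute nothing but sums of stored bits.

We will use the following result of \cite[Theorem 4]{trans}.

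\begin{theorem}[\cite{trans}]\label{thm:trans}
Let $C$ and $D$ be codes over the same finite field, such that $C$ and $C\star D$ have transitive permutation automorphism groups and $\dim(C\star D)<n$. Then there is a $(d_{D^\perp}-1)$-private scheme $(D,E)$ over that field with rate $1-\dim(C\star D)/n$.
\end{theorem}

\section{A General Bound for Storage Codes over a Fixed Field}\label{sec:general}

A small gap means that multiplication by $D$ barely enlarges $C$. As $C$ is defined over $\F$, the same is then true of every Frobenius conjugate of $D$. We will see that logarithmically many conjugates generate enough functions to enlarge $C$ substantially. A Pl\"unnecke--Ruzsa inequality turns this into a lower bound on the gap.

\subsection{Constraints on Subcodes}

Let $Z$ be the support of $D$. Call $j,j'\in Z$ \emph{equivalent} if the corresponding columns of a generator matrix of $D$ are proportional. Let $\cA\subseteq\bar\F^n$ be the space of vectors that vanish outside $Z$ and are constant on each equivalence class. If $d_{D^\perp}\geq3$, then $\cA=\bar\F^n$.

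\begin{lemma}\label{lem:sub}
Every $2$-private scheme $(D,E)$ with gap $\Delta$ satisfies
\begin{itemize}
\item[(i)] $\dim(C\star D)\leq k+\Delta n$;
\item[(ii)] $\dim(X\star\cA)\geq\frac{1-\Delta}{R}\dim X$ for every subspace $X\subseteq\bar C$.
\end{itemize}
In particular, $0\leq\Delta<1-R$.
\end{lemma}

\begin{proof}
Represent $\Psi$ by a matrix over $\K$ with $bk$ columns. Expanding its entries in a basis $\theta_1,\dots,\theta_h$ of $\K$ over $\F$ gives a matrix over $\F$, which has rank $bk$ by (R). Let $\sigma$ run over the maps $x\mapsto x^{q^i}$ with $0\leq i<h$. The Moore matrix $(\theta_l^\sigma)$ is invertible, so stacking the conjugate matrices $\Psi^\sigma$ also gives rank $bk$. Hence the maps $\Psi^\sigma$, which are defined by $D^\sigma$ and $E^\sigma$, are jointly injective on $\bar C^b$.

Let $\cE$ be the $\bar\F$-span of $D$ and $E$. Each of the $s$ components of $\Psi^\sigma$ maps $X^b$ into a quotient of $(X\star\cE^\sigma)/(X\star D^\sigma)$. Since $b/(sh)=\rho/R$, it follows that
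\begin{equation}\label{eq:count}
\frac{\rho}{R}\dim X\leq\frac1h\sum_\sigma\big(\dim(X\star\cE^\sigma)-\dim(X\star D^\sigma)\big).
\end{equation}
Taking $X=\bar C$ gives $\rho n\leq n-\dim(C\star D)$, which is (i).

Choose $u\in\bar D$ with support $Z$. Applying (P) to single servers and to equivalent pairs shows that $\cE\subseteq u\star\cA$, and hence $\cE^\sigma\subseteq u^\sigma\star\cA$. Also $X\star D^\sigma\supseteq X\star u^\sigma$. So \eqref{eq:count} gives
\[
\frac{\rho}{R}\dim X\leq\dim(X\star\cA)-\dim X|_Z .
\]
If $X$ consists of the words of $\bar C$ that vanish on $Z$, the right-hand side is zero, so there is no nonzero such word. Thus $\dim X|_Z=\dim X$ for every $X$. This proves (ii), because $1+\rho/R=(1-\Delta)/R$. Finally, (ii) with $X=\bar C$ gives $\Delta\geq0$, and $\rho>0$ gives $\Delta<1-R$.
\end{proof}

\subsection{A Pl\"unnecke--Ruzsa Inequality for Codes}

\begin{lemma}\label{lem:PR}
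Let $C\neq0$ and $P_1,\dots,P_m$ be linear codes of length $n$ over any field, and put $P=P_1\star\dots\star P_m$. Suppose that $\dim(C\star P_i)\leq\kappa\dim C$ for all $i$, and that $\dim(X\star P)\geq\lambda\dim X$ for all subspaces $X\subseteq C$. Then $\lambda\leq\kappa^m$.
\end{lemma}

\begin{proof}
We first prove the weaker bound $\lambda\leq(m\kappa)^m$. Put $f(X)=\sum_i\dim(X\star P_i)$. Choose a nonzero $X\subseteq C$ minimizing $f(X)/\dim X$, and call the minimum $\kappa_0$. Then $\kappa_0\leq m\kappa$. We claim that
\begin{equation}\label{eq:petridis}
f(X\star B)\leq\kappa_0\dim(X\star B)\quad\text{for every code }B .
\end{equation}
Proceed by induction on $\dim B$. Write $B=B'+\spn\{v\}$, and let $X'=\{x\in X:x\star v\in X\star B'\}$. Then
\[
\dim(X\star B)-\dim(X\star B')=\dim X-\dim X'.
\]
Multiplication by $v$ maps $(X\star P_i)/(X'\star P_i)$ onto $(X\star B\star P_i)/(X\star B'\star P_i)$. Summing over $i$ and using the minimality of $X$, we get
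\[
f(X\star B)-f(X\star B')\leq f(X)-f(X')\leq\kappa_0(\dim X-\dim X').
\]
This proves \eqref{eq:petridis}. In particular $\dim(X\star B\star P_i)\leq\kappa_0\dim(X\star B)$ for all $B$ and $i$. Applying this $m$ times gives $\lambda\leq\kappa_0^m\leq(m\kappa)^m$.

Now replace each code by its $N$th tensor power. The first hypothesis then holds with $\kappa^N$, since $C^{\otimes N}\star P_i^{\otimes N}=(C\star P_i)^{\otimes N}$. We show that the second holds with $\lambda^N$.

Let $Y$ be a space of arrays whose rows lie in $C$. Let $Y'$ be the span of the arrays obtained from those in $Y$ by multiplying all rows by a common word of $P$. Let $Y_r\subseteq C$ consist of the $r$th rows of the arrays in $Y$ whose earlier rows vanish, and define $Y'_r$ likewise. Then $Y'_r\supseteq Y_r\star P$, so
\[
\dim Y'=\sum_r\dim Y'_r\geq\lambda\sum_r\dim Y_r=\lambda\dim Y .
\]
Multiplying a subspace of $C^{\otimes N}$ by $P^{\otimes N}$ amounts to performing this operation along each of the $N$ axes in turn. The lines along the axes not yet treated remain in $C$, so each step gains a factor $\lambda$.

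The weaker bound now gives $\lambda^N\leq(m\kappa^N)^m$. Take $N$th roots and let $N\to\infty$.
\end{proof}

\subsection{The Lower Bound on the Gap}

\begin{theorem}\label{thm:price}
Let $C\subseteq\F_q^n$ be a linear code of rate $R$. Every $2$-private scheme for $C$, over any finite extension of $\F_q$, has gap
\[
\Delta\geq\frac{R\ln(1/R)}{1+(q-1)\lceil\log_qn\rceil}.
\]
\end{theorem}

\begin{proof}
Choose $u\in\bar D$ with support $Z$. For inequivalent $j,j'\in Z$, the linear form $v\mapsto v_j/u_j-v_{j'}/u_{j'}$ is nonzero on $\bar D$. Since $\bar\F$ is infinite, some $v\in\bar D$ is a zero of none of these forms. Let $\alpha$ equal $v/u$ on $Z$ and zero elsewhere. Then $\alpha$ is constant on each class and takes different values on different classes.

Let $1_Z$ be the indicator vector of $Z$, and put $P_i=\spn\{1_Z,\alpha^{q^i}\}$. Multiplying by $u$ and using Lemma~\ref{lem:sub}(i), we get
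\[
\dim(\bar C\star P_0)=\dim(\bar C\star\spn\{u,v\})\leq(1+\Delta/R)k .
\]
The coordinatewise $q$th power is a semilinear bijection of $\bar\F^n$. It preserves $\bar C$ and carries $P_i$ onto $P_{i+1}$. Hence the same bound holds for every $\bar C\star P_i$.

Let $\ell=\lceil\log_qn\rceil$, and take the star product of $q-1$ copies of each of $P_0,\dots,P_{\ell-1}$. It has $m=(q-1)\ell$ factors, and it is spanned by $1_Z,\alpha,\dots,\alpha^{q^\ell-1}$. By Lagrange interpolation, it equals $\cA$. Lemmas~\ref{lem:sub}(ii) and~\ref{lem:PR} give
\[
\frac{1-\Delta}{R}\leq\Big(1+\frac\Delta R\Big)^m .
\]
Since $-\ln(1-\Delta)\leq\Delta/(1-\Delta)\leq\Delta/R$, taking logarithms yields $\ln(1/R)\leq(m+1)\Delta/R$.
\end{proof}

\begin{remark}
The retrieval code may also change from one iteration to the next, provided that all the codes used have dual distance at least three. Averaging \eqref{eq:count} over the iterations shows that Lemma~\ref{lem:sub}(ii) still holds, and that (i) holds for at least one of these codes. This is all that Theorems~\ref{thm:price} and~\ref{thm:RM} require.
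\end{remark}

\section{Optimality of Reed--Muller Codes among Binary Schemes}\label{sec:RM}

In this section both codes are binary. Suppose that $C$ is spanned by monomials on $\F_2^m$, forming a set closed under division, and that $D=RM(1,m)$. Then passing from $C$ to $C\star D$ replaces a subset of the cube by its neighborhood, and Harper's theorem \cite{Harper66} bounds the growth from below. We show that the same asymptotic bound holds for codes with no such structure.

\subsection{An Isoperimetric Lemma}

Let $\mu$ be Lebesgue measure on $[0,1]^m$. Call a subset of $[0,1]^m$ \emph{polyhedral} if it is a finite Boolean combination of half-spaces. For such a set $A$, let $A^+$ be the set of points that differ from a point of $A$ in at most one coordinate. The set $A^+$ and all sections of $A$ are again polyhedral.

\begin{lemma}\label{lem:iso}
Let $J:[0,1]\to[0,\infty)$ be concave and twice continuously differentiable, with $J(0)=J(1)=0$ and $J|J''|\leq1$. There are numbers $c_m>0$ with $c_m\sqrt m\to2$ such that every polyhedral $A\subseteq[0,1]^m$ satisfies
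\[
\mu(A^+)\geq\mu(A)+c_mJ(\mu(A)).
\]
\end{lemma}

\begin{proof}
Let $L\geq1$ be an upper bound for $|J'|$, and define
\[
c_0=\frac1{2L},\qquad c_{m+1}=c_m-\frac{c_m^3}{8(1-c_mL)^2}.
\]
This sequence is positive and decreases to zero, and $c_{m+1}^{-2}-c_m^{-2}\to1/4$. Hence $c_m\sqrt m\to2$.

The inequality is trivial for $m=0$. Assume it for $m$, write $c=c_m$, and let $A\subseteq[0,1]^{m+1}$. Let $p(x)$ be the measure of the section $A_x$ at last coordinate $x$. Let $p^*$ be the supremum of $p(x)$, and let $\bar p=\mu(A)$ be its mean. The section of $A^+$ at $x$ contains $(A_x)^+$ and every $A_{x'}$. Therefore
\[
\mu(A^+)-\mu(A)\geq\int_0^1\psi(p(x))\,dx,\qquad\text{where }\psi(p)=\max\{cJ(p),\,p^*-p\}.
\]
The function $p+cJ(p)$ is increasing, and it takes the value $p^*$ at some $p_0\in[0,p^*]$. If $\bar p\leq p_0$, the integral is at least $p^*-\bar p\geq cJ(\bar p)$, which suffices.

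Suppose that $\bar p>p_0$, and let $\ell$ be the affine function that agrees with $cJ$ at $p_0$ and $p^*$. On $[p_0,p^*]$ we have $\ell\leq cJ$ by concavity. On $[0,p_0]$ we have $\ell(p)\leq p^*-p$, because equality holds at $p_0$ and the slope of $\ell$ is at least $-cL>-1$. So $\ell\leq\psi$ on $[0,p^*]$, and the integral is at least $\ell(\bar p)$.

The interval $[p_0,p^*]$ has length $cJ(p_0)>0$. On it we therefore have $J\geq(1-cL)J(p_0)$, and so $|J''|\leq1/((1-cL)J(p_0))$. The error bound for linear interpolation gives
\[
cJ(\bar p)-\ell(\bar p)\leq\frac{c\,(cJ(p_0))^2}{8(1-cL)J(p_0)}\leq\frac{c^3J(\bar p)}{8(1-cL)^2}.
\]
Thus $\ell(\bar p)\geq c_{m+1}J(\bar p)$.
\end{proof}

The function $I$ is concave, is symmetric about $1/2$, and satisfies $II''=-1$ on $(0,1)$. Hence the lemma applies to
\[
J_\varepsilon(p)=I(\varepsilon+(1-2\varepsilon)p)-I(\varepsilon),\qquad0<\varepsilon<1/2 .
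\]

\subsection{An Isoperimetric Inequality for Star Products}

For $S\subseteq[n]$, let $C_S$ be the subcode of words of $C$ supported in $S$. Call a sequence of codes with $n\to\infty$ \emph{uniform of rate $R$} if
\[
\dim C=Rn+o(n)\qquad\text{and}\qquad\max_{S\subseteq[n]}\big(\dim C_S-R|S|\big)\leq o(n).
\]
This property is preserved when $o(n)$ coordinates are deleted, and when we pass to a subcode or supercode whose dimension differs by $o(n)$.

\begin{theorem}\label{thm:harper}
Let $0<R<1$. Consider a sequence of pairs of binary linear codes $C$ and $D$ of length $n\to\infty$, where $C$ is uniform of rate $R$ and $d_{D^\perp}\geq3$. Then
\[
\dim(C\star D)-\dim C\geq\big(2I(R)-o(1)\big)\frac{n}{\sqrt{\log_2n}} .
\]
\end{theorem}

\begin{proof}
By passing to subsequences, we may assume that the left-hand side is $o(n)$.

\emph{Step 1: We may assume that $D$ contains the all-one word $\mathbf 1$.} Fix a basis $g^1,g^2,\dots$ of $D$. Let $S_\ell$ be the set of coordinates at which $g^\ell$ is the first nonzero basis vector. These sets partition $[n]$. The vector $g^\ell$ equals $1$ on $S_\ell$ and $0$ on all later parts.

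For a code $X$, let $X^{(\ell)}$ be the restriction to $S_\ell$ of the words of $X$ that vanish on all later parts. Then $\dim X=\sum_\ell\dim X^{(\ell)}$. The space $(C\star D)^{(\ell)}$ contains both $C|_{S_\ell}$ and $C^{(\ell)}\star D|_{S_\ell}$. Put
\[
C'=\bigoplus_\ell C|_{S_\ell},\qquad C^\circ=\bigoplus_\ell C^{(\ell)},\qquad D^\circ=\bigoplus_\ell D|_{S_\ell}.
\]
It follows that $C'$ and $C^\circ\star D^\circ$ both have dimension at most $\dim(C\star D)$. The codes $C$ and $C^\circ$ have equal dimension, and both lie in $C'$ with codimension $o(n)$. So $C^\circ$ is uniform of rate $R$. The code $D^\circ$ contains $\mathbf 1$ and has dual distance at least three. We replace $(C,D)$ by $(C^\circ,D^\circ)$.

\emph{Step 2: We may assume that $m=(1+o(1))\log_2n$ words of $D$ separate the coordinates.} Let $m=\lceil\log_2(n\log_2n)\rceil$, and draw $d^1,\dots,d^m\in D$ independently and uniformly. Since $d_{D^\perp}\geq3$, two given coordinates agree in all $m$ words with probability $2^{-m}$. For some choice of the words, at most $n/\log_2n$ coordinates therefore agree with another coordinate in all of them. Delete these coordinates. As $C\subseteq C\star D$, this does not increase $\dim(C\star D)-\dim C$. We keep the letters $n$ and $k$ for the new length and dimension.

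\emph{Step 3: Random information sets.} Fix a vector of offsets $z\in\mathbb R^n$. For $\xi\in[0,1]^m$, give coordinate $j$ the real weight
\[
\omega_j(\xi)=z_j+\sum_{i=1}^m\xi_id^i_j .
\]
By Step 2, these weights are distinct for almost all $\xi$. For a code $X$, let $B(X,\xi)$ be the set of all $j$ such that some word of $X$ is nonzero at $j$ and zero at every coordinate of smaller weight. When the weights are distinct, this is the output of the greedy algorithm, so it is the unique information set of $X$ of least total weight. Put
\[
A_j=\{\xi:j\in B(C,\xi)\},\qquad p_j=\mu(A_j).
\]
Each $A_j$ is polyhedral, and $\sum_jp_j=k$.

We claim that $j\in B(C\star D,\xi)$ for all $\xi\in A_j^+$. Let $\xi'\in A_j$ differ from $\xi$ at most in coordinate $i$, and let $c\in C$ witness $j\in B(C,\xi')$. Let $d$ be whichever of $d^i$ and $d^i+\mathbf 1$ is nonzero at $j$. Consider $j'$ with $\omega_{j'}(\xi)<\omega_j(\xi)$. If $d^i_{j'}\neq d^i_j$, then $d_{j'}=0$. Otherwise $\omega_{j'}-\omega_j$ has the same value at $\xi$ and at $\xi'$, so $c_{j'}=0$. Thus $c\star d$ witnesses the claim.

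Integrating over $\xi$ and applying Lemma~\ref{lem:iso} with $J=J_\varepsilon$, we obtain
\begin{equation}\label{eq:growth}
\dim(C\star D)\geq\sum_j\mu(A_j^+)\geq k+c_m\sum_jJ_\varepsilon(p_j).
\end{equation}

\emph{Step 4: The offsets can be chosen so that $\sum_j(p_j-R)^2=o(n)$.} Let $W(z)$ be the mean over $\xi$ of the least total weight of an information set of $C$. The minimizing set is unique for almost all $\xi$, so dominated convergence gives $\partial W/\partial z_j=p_j$. As $W$ is Lipschitz, the function
\[
W(z)-R\sum_jz_j-\frac1{2mn}\sum_jz_j^2
\]
attains a maximum. Take $z$ to be a maximizer. Then $v_j:=p_j-R$ equals $z_j/(mn)$.

Since $0\leq\omega_j-z_j\leq m$, every information set $B$ of $C$ satisfies $\sum_jz_jp_j\leq W(z)\leq\sum_{j\in B}z_j+mn$. Dividing by $mn$ gives
\begin{equation}\label{eq:vp}
\sum_jv_jp_j\leq\sum_{j\in B}v_j+1 .
\end{equation}
Choose $B$ greedily, in increasing order of $v_j$. For each real $x$, it then contains exactly $\dim C_{S(x)}$ elements of $S(x)=\{j:v_j>x\}$. Using $|v_j|\leq1$ and the uniformity of $C$, we get
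\[
\sum_{j\in B}v_j=-k+\int_{-1}^1\dim C_{S(x)}\,dx\leq-k+R\sum_j(v_j+1)+o(n)=R\sum_jv_j+o(n).
\]
Together with \eqref{eq:vp}, this gives $\sum_jv_j^2=\sum_jv_jp_j-R\sum_jv_j\leq o(n)$.

Since $J_\varepsilon$ is Lipschitz, the last sum in \eqref{eq:growth} is now $nJ_\varepsilon(R)+o(n)$. The theorem follows from $c_m=(2+o(1))/\sqrt{\log_2n}$ on letting $\varepsilon\to0$.
\end{proof}

\subsection{The Optimal Gap with Binary Retrieval Codes}

\begin{theorem}\label{thm:RM}
Let $0<R<1$. Every sequence of schemes over $\F_2$ with $n\to\infty$, storage rates tending to $R$, and $d_{D^\perp}\geq3$ has gap
\[
\Delta\geq\frac{2I(R)-o(1)}{\sqrt{\log_2n}} .
\]
This bound is attained by $3$-private schemes with $C=RM(r,m)$ and $D=RM(1,m)$.
\end{theorem}

\begin{proof}
We may assume that $\Delta\to0$. Lemma~\ref{lem:sub}(ii), applied to the $\bar\F$-span of $C_S$, gives $\dim C_S\leq k|S|/((1-\Delta)n)$. So $C$ is uniform of rate $R$. The bound follows from Lemma~\ref{lem:sub}(i) and Theorem~\ref{thm:harper}.

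For the second claim, choose $r$ with $(2r-m)/\sqrt m\to\Phi^{-1}(R)$, so that the rate of $RM(r,m)$ tends to $R$. We have $d_{D^\perp}=4$ and $C\star D=RM(r+1,m)$. As in \cite{trans}, Theorem~\ref{thm:trans} gives a scheme with gap $2^{-m}\binom m{r+1}$. By the de Moivre--Laplace theorem, this equals $(2I(R)+o(1))/\sqrt m$.
\end{proof}

For every fixed $t$, taking $D=RM(r',m)$ with $2^{r'+1}>t$ multiplies the gap by $r'+o(1)$. So RM codes have the optimal order for all constant $t\geq2$.

\section{PIR Schemes with Retrieval Codes over Extension Fields}\label{sec:constr}

Binary expansions of GRS codes make poor retrieval codes \cite[Sec.~III-B]{trans}. Here we expand the storage code and leave the retrieval code over $\K$. The user can then extract $h$ Frobenius twists of the responses, and many of them suffer little interference.

\subsection{Expanded Evaluation Codes}

Consider a smooth, projective, geometrically irreducible curve of genus $g$ over $\K=\F_{q^h}$, with distinct rational points $Q_1,\dots,Q_N,Q_\infty$. Write $\cL(x)$ for the space of functions with a pole of order at most $x$ at $Q_\infty$ and no other poles. An element of $\cL(x)$ is determined by its values at any $x+1$ of the points $Q_j$.

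Let $g<a\leq N$, and let $V\subseteq\cL(a-1)$ be a $\K$-subspace of dimension $a-g$. Fix a basis $\theta_1,\dots,\theta_h$ of $\K$ over $\F$. To each $f\in V$ we associate the word $(c_{j,l})\in\F^{N\times h}$ defined by
\[
f(Q_j)=\sum_{l=1}^hc_{j,l}\theta_l .
\]
These words form a linear $[hN,h(a-g)]$ code $C$ over $\F$, with minimum distance at least $N-a+1$. We refer to the $h$ servers $(j,1),\dots,(j,h)$ as \emph{block} $j$.

\begin{theorem}\label{thm:constr}
Let $t\geq1$, put $r_i=\max\{0,\,N-a-q^i(2g+t-1)\}$, and assume that $r_0>0$. Then $C$ has a $t$-private scheme over $\K$ with rate
\[
\rho=\frac{a-g}{a}\cdot\frac{r_0+r_1+\dots+r_{h-1}}{hN}.
\]
\end{theorem}

\begin{proof}
Let $D$ consist of the vectors that take the value $d(Q_j)$ throughout block $j$, for $d\in\cL(2g+t-1)$. By the Riemann--Roch theorem, such a function $d$ can take arbitrary values at any $t$ of the points. All vectors of $E$ will be constant on blocks. Any $t$ servers lie in at most $t$ blocks, so (P) holds.

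For $0\leq i<h$, define an additive map $\Lambda_i:\K^{N\times h}\to\K^N$ by
\[
\Lambda_i(y)_j=\sum_l\theta_l\,y_{j,l}^{q^i}.
\]
Suppose that $v$ takes the value $v_j$ on block $j$, and that $c\in C$ comes from $f\in V$. Since $c_{j,l}^q=c_{j,l}$, we have
\begin{equation}\label{eq:twist}
\Lambda_i(v\star c)_j=v_j^{q^i}f(Q_j).
\end{equation}
Every element of $C\star D$ is a sum of products of a word of $D$ and a word of $C$. By \eqref{eq:twist}, its image under $\Lambda_i$ is the evaluation vector of a function in $\cL(a-1+q^i(2g+t-1))$. If $r_i>0$, this image is therefore determined by any $N-r_i$ of its coordinates.

We now describe one iteration. Let $f_\beta\in V$ be the function that encodes row $\beta$ of the desired file. For $j\in[N]$, put $\nu_j=\#\{i<h:r_i\geq j\}$, and pick any distinct rows $\beta(j,1),\dots,\beta(j,\nu_j)$. On block $j$, give the vector $e^{\gamma,\beta(j,l)}$ the value $\theta_l$ for $l\leq\nu_j$, and give the vectors of all other rows the value zero. Applying $\Lambda_i$ to the responses yields the sum of an unknown element of $\Lambda_i(C\star D)$ and the vector with entries
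\[
S_i(j)=\sum_{l\leq\nu_j}\theta_l^{q^i}f_{\beta(j,l)}(Q_j).
\]
The Moore matrix $(\theta_l^{q^i})$ with $0\leq i<\nu_j$ and $1\leq l\leq\nu_j$ is invertible. Hence $S_0(j),\dots,S_{\nu_j-1}(j)$ determine the $\nu_j$ values $f_{\beta(j,l)}(Q_j)$.

We recover the vectors $S_i$ with $r_i>0$ in increasing order of $i$. The sequence $r_i$ is nonincreasing, so $\nu_j\leq i$ for all $j>r_i$. For these $j$, the earlier steps have already revealed the values $f_{\beta(j,l)}(Q_j)$, and with them $S_i(j)$. The unknown element of $\Lambda_i(C\star D)$ is thus known in $N-r_i$ coordinates, hence everywhere, and subtracting it gives $S_i$. In the end the user has $\nu_j$ values at each point $Q_j$, and $r:=\sum_j\nu_j=\sum_ir_i$ values in total.

It remains to schedule the iterations. Use each of the $N$ cyclic shifts of the points $a$ times, so that $s=aN$. Each point then supplies $ar$ values in total. Take $b=rN$ rows, and assign each of the $N$ cyclic intervals of $a$ points to $r$ of the rows. Each point belongs to the intervals of exactly $ar$ rows, so we can use it to download one value from each of these rows. The user obtains $a$ values of every $f_\beta$, which proves (R). The rate is
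\[
\frac{bk}{nsh}=\frac{rN\cdot h(a-g)}{hN\cdot aN\cdot h}=\frac{a-g}{a}\cdot\frac r{hN}.\qedhere
\]
\end{proof}

\subsection{Achievable PIR Rates with Reed--Solomon Codes}

\begin{corollary}\label{cor:RS}
Fix $q$ and $0<R<1$, and let $k/n\to R$. Let $h=(1+o(1))\log_qn$ be the least integer with $hq^h\geq n$. For large $n$ there is an explicit linear $[n,k]$ code over $\F_q$ with the following property. For every $t\geq2$, it has a $t$-private scheme with
\[
\rho\geq\Big(1-\frac kn\Big)\Big(1-\frac{\log_qt}h\Big)-\frac5h ,
\]
whenever the right-hand side is positive. Consequently, for each fixed $t\geq2$, the least gap over all $[n,k]$ codes over $\F_q$ and all $t$-private schemes is $\Theta(1/\log n)$.
\end{corollary}

\begin{proof}
Let $N=\lfloor n/h\rfloor$ and $a=\lceil k/h\rceil$. The choice of $h$ gives $q^{h-2}\leq N\leq q^h$, so Theorem~\ref{thm:constr} applies to the projective line, with $g=0$.

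At least $h-2-\log_qt$ indices $i\geq0$ satisfy $q^it\leq N$. All of them are less than $h$, and the sum of $q^it/N$ over them is at most $2$. Keeping only these terms, we find a rate of at least
\[
\Big(1-\frac aN\Big)\Big(1-\frac{\log_qt}h\Big)-\frac4h .
\]
To obtain the exact parameters $[n,k]$, pass to a subcode of dimension $k$ and append $n-hN$ zero coordinates. Conditions (R) and (P) still hold, and the rate is multiplied by $1-O(h/n)$. Since $a/N=k/n+O(h/n)$, the stated bound follows. The matching lower bound on the gap is Theorem~\ref{thm:price}.
\end{proof}

For $t=n^\eta$ with $0<\eta<1$, this gives the rate $(1-\eta)(1-R)-o(1)$. The storage code has minimum distance at least $(1-R-o(1))n/\log_qn$, whereas RM codes of the same rate have distance $n^{1/2+o(1)}$.

\begin{example}
Take $q=2$, $h=8$, $g=0$, $N=256$ and $a=128$. Then $C$ is a binary $[2048,1024]$ code with minimum distance at least $129$. The code $RM(5,11)$ has the same length and dimension, and minimum distance $64$. The PIR rates, multiplied by $2048$, compare as follows.
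\[
\begin{array}{l|ccccc}
t&3&7&15&31&63\\\hline
\text{RM schemes of \cite{trans}}&562&232&67&12&1\\
\text{Theorem~\ref{thm:constr}}&642&454&302&174&70
\end{array}
\]
\end{example}

\subsection{Protection against a Linear Number of Servers}

\begin{corollary}\label{cor:AG}
For all $q$, $0<R<1$ and $\varepsilon>0$, there are $\tau>0$ and a sequence of linear codes over $\F_q$, with lengths $n\to\infty$, rates tending to $R$, and minimum distances at least $\tau n$, that have $\lfloor\tau n\rfloor$-private schemes of rate at least $(1-R)/2-\varepsilon$.
\end{corollary}

\begin{proof}
Let $h$ be a large even integer, and put $Q=q^{h/2}$. By \cite{GS}, there is a sequence of curves over $\F_{q^h}$ with $N+1$ rational points and genus $g\to\infty$ such that $N/g\to Q-1$. In particular, $g\leq2N/Q$ for large $N$.

Take $a=\lceil RN\rceil+g$ and $t=\lfloor N/Q\rfloor$, so that $2g+t-1\leq5N/Q$. Since $\sum_{i<h/2}q^i\leq Q$, the terms of Theorem~\ref{thm:constr} with $i<h/2$ give
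\[
\rho\geq\frac{a-g}a\Big(\frac{1-a/N}2-\frac5h\Big).
\]
As $g/N\leq2/Q$, this exceeds $(1-R)/2-\varepsilon$ once $h$ is large enough and $N$ is large. For this fixed $h$, both $t$ and $N-a+1$ are linear in $n=hN$.
\end{proof}

\subsection{Cyclic Storage Codes}

The retrieval code in Theorem~\ref{thm:constr} is constant on blocks, so its dual distance is two. One might suspect that this, and not the extension field, is what overcomes Theorem~\ref{thm:RM}. BCH codes show otherwise, at the cost of a factor $\log\log n$.

\begin{proposition}
Let $n=2^m-1$ and $\K=\F_{2^m}$, and index the coordinates by $x\in\K^*$. For $2\leq\delta<n$, let
\[
C=\Big\{c\in\F_2^n:\sum_xc_xx^e=0\ \text{for }0\leq e<\delta\Big\},\qquad D=\spn_\K\{(x^u)_x:0\leq u<t\},
\]
so that $d_{D^\perp}=t+1$. If the rate of $C$ tends to $R\in(0,1)$, $t\geq 2$ and $\log t=o(m)$, then for large $m$ there is a $t$-private scheme $(D,E)$ with gap $O((\log t+\log m)/m)$.
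\end{proposition}

\begin{proof}
Let $U\subseteq\mathbb Z/n\mathbb Z$ be the closure of $\{0,\dots,\delta-1\}$ under doubling. The $\K$-span of $C^\perp$ has the basis $\{x^e:e\in U\}$. Hence $x^e\in(C\star D)^\perp$ whenever $e,e+1,\dots,e+t-1$ all lie in $U$.

Every $e\in U$ satisfies $2^ie\equiv e_0$ for some $0\leq i<m$ and $0\leq e_0<\delta$. The condition above holds if $e_0+2^i(t-1)<\delta$. Counting the remaining pairs $(i,e_0)$, we get
\begin{equation}\label{eq:bch}
\dim(C\star D)-k\leq\sum_{i<m}\min\{\delta,2^it\}\leq\delta\Big(2+\log_2\frac{2^mt}\delta\Big).
\end{equation}

We next show that $\delta=O(n/m)$. Choose $\ell<m$ with $2^{m-\ell}\leq\delta<2^{m-\ell+1}$. If the $m$ binary digits of $e$, read cyclically, contain a one followed by $\ell$ zeros, then $e\in U$. In a uniformly random word, the expected number of occurrences of this pattern is $\lambda=m2^{-\ell-1}$. Occurrences at two different positions are independent or mutually exclusive, so the variance is at most $\lambda$. Chebyshev's inequality gives $k=n-|U|\leq2^m/\lambda$, whence $\delta\leq2^{2m+2}/(km)$. So the right-hand side of \eqref{eq:bch} is $O(n(\log t+\log m)/m)$.

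Finally, apply Theorem~\ref{thm:trans} over $\K$ to $D$ and the $\K$-span of $C$. Both codes and their star product are cyclic. A word of this span has the form $\sum_l\theta_lc^l$ with $m$ words $c^l\in C$. Replacing each vector $e$ of the resulting scheme by the $m$ vectors $\theta_le$ gives a scheme for $C$ with the same rate.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the cost of a fixed base field for star product PIR with a constant number of colluding servers. With binary retrieval codes of dual distance at least three, the optimal gap is $(2I(R)+o(1))/\sqrt{\log_2n}$, and Reed--Muller codes attain it. With retrieval codes over extension fields, the optimal gap is $\Theta(1/\log n)$. The new schemes approach the rate $1-R$ for $n^{o(1)}$ colluding servers, and half of that rate for a sufficiently small linear number of them.

Two questions remain open. The first concerns growing $t$, where our bounds do not match. In particular, we do not know whether binary storage codes can approach $1-R$ against a linear number of colluding servers. The second is whether Theorem~\ref{thm:price} extends to all PIR protocols. Such an extension would make $1-R-\Theta(1/\log n)$ the best information-theoretic capacity, for many files and constant $t\geq2$, of any linear storage code of rate $R$ over a fixed field.

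\end{document}
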